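\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_3}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Links up to 20 crossings modulo 3-moves, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee, and Przytycki showed by a computer search that the Montesinos-Nakanishi 3-move conjecture is true up to 19 crossings and has six counterexamples with 20 crossings, all 3-move equivalent to the Chen link. We give a proof that can be checked by hand. Assion's presentation of $\Sp_6(3)$ turns 3-moves on rational tangles with at most eight ends into linear algebra, and a count of crossings in a disc replaces the enumeration of diagrams.
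\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A 3-move replaces two parallel arcs of a link by three half-twists, or the reverse. The Montesinos-Nakanishi conjecture, posed by Nakanishi in 1981, predicted that these moves turn any link into a trivial one. It was verified for 3-algebraic links by Przytycki and Tsukamoto \cite{PT}, and for closed 5-braids outside one family by Chen \cite{Che}. That family is represented by the \emph{Chen link}, the closure of $(\sigma_2\sigma_1^{-1}\sigma_2\sigma_3\sigma_4^{-1})^4$, which D{\c a}bkowski and Przytycki \cite{DP} proved to be a counterexample in 2002. In 2025, Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee, and Przytycki \cite{BBG} showed that no counterexample is smaller, and found those of the same size. Their proof generates all basic polyhedra with 13 to 20 vertices (58,782 of them have 20), filters them by computer using a list of reducible configurations, and ends with conjugacy tests in a quotient of the 5-braid group. In this note we prove their theorem with no computer calculation. A \emph{trivial component} means a split unknotted one.

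\begin{theorem}[Main Theorem, \cite{BBG}]\label{Main}\
\begin{enumerate}
\item Every link with at most 19 crossings is 3-move equivalent to a trivial link.
\item Every link with 20 crossings is 3-move equivalent to a trivial link, or to the Chen link together with zero or more trivial components.
\item Up to isotopy, exactly six links with 20 crossings and no trivial components fail to be 3-move equivalent to a trivial link. They are the closures of the 20-crossing 5-braids \eqref{b1}--\eqref{b3} and their mirror images, and each is 3-move equivalent to the Chen link.
\end{enumerate}
\end{theorem}

The number 20 arises as $6+14$. A minimal counterexample with at most 20 crossings contains a disc with six crossings and at most eight ends. The tangle outside this disc cannot be 3-move equivalent to a rational one. We show that such a tangle has at least 14 crossings unless it contains two adjacent ``exceptional'' tangles. In that case the whole diagram is a cycle of three exceptional tangles, and a product of three matrices in $\SL_2(3)$ decides its class.

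Apart from textbook facts, we quote only the results of Coxeter and Assion on quotients of braid groups (Theorem \ref{Assion}) and the counterexample of \cite{DP} (Theorem \ref{DP}). We use no lemma of \cite{BBG}, no earlier case of the conjecture, and no list of the conjugacy classes of 5-braids.

Several ideas come from earlier work. The Lagrangian of a tangle is due to Dymara, Januszkiewicz, and Przytycki \cite{DJP,P2}. Proposition \ref{rational} and Lemma \ref{glue} are close to the reductions of 3-algebraic tangles to 40 basic ones \cite{PT} and of $(4,5)$-algebraic tangles to 1120 basic ones \cite{Tsu} (see \cite{P1}). Studying an extremal disc that has no shortcut is the method of Alon, Seymour, and Thomas for planar separators \cite{AST}. The inequality in Lemma \ref{fill} is a small case of the discrete filling area theorem for discs \cite{Cos}. For tangles as electrical networks see \cite{GK}. The braids \eqref{b1}--\eqref{b3} were found in \cite{BBG}.

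\section{Method}

\subsection{Tangles and colorings}

A tangle diagram lies in a disc and has $2k$ ends, numbered cyclically. \emph{Gap} $i$ is the boundary arc between ends $i$ and $i+1$, and $d(i,j)$ is the cyclic distance between gaps $i$ and $j$. The \emph{shadow} of a diagram is its underlying plane graph, and the \emph{regions} are the components of the complement of the shadow. A \emph{disc in a diagram} has boundary transverse to the edges and disjoint from the crossings; we identify it with the tangle diagram it contains.

We write $\sim$ for 3-move equivalence with the ends fixed, and $O^m$ for $m\ge0$ trivial components. Let $T_0$ be the crossingless tangle whose arcs join ends $2i-1$ and $2i$. A tangle is \emph{rational} if it is obtained from $T_0$ by braiding the ends.

\begin{definition}
A tangle with at most eight ends is \emph{good} if it is 3-move equivalent to $R\sqcup O^m$ for some rational tangle $R$. In particular, a link is good exactly when it is 3-move equivalent to a trivial link.
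\end{definition}

We use the region form of Fox 3-colorings. A \emph{coloring} is a function $f$ from the regions to $\F$ such that, at each crossing, the two regions on one side of the understrand have the same sum as the two on the other side. Reidemeister moves and 3-moves give linear bijections between colorings that preserve the values on the gaps. So the dimension $\col(D)$ of the space of colorings of a link diagram $D$ is a 3-move invariant. A trivial component raises it by one.

Let $e_i\in\F^{2k}$ be the indicator of gap $i$. Let $V$ be the quotient of $\F^{2k}$ by $\sum_{i\text{ odd}}e_i$ and $\sum_{i\text{ even}}e_i$, which come from the two checkerboard colorings. The space $V$ has basis $e_1,\dots,e_{2k-2}$ and the symplectic form $\omega(f,g)=\sum_i(f_ig_{i+1}-f_{i+1}g_i)$. The gap values of the colorings of a tangle $T$ form a subspace $L(T)\subset V$, which is unchanged by 3-moves and by trivial components. Attaching the crossing $\sigma_i^{\pm1}$ to ends $i$ and $i+1$ transforms $L(T)$ by the transvection
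\begin{equation}\label{transv}
f\longmapsto f\pm\omega(e_i,f)\,e_i=f\pm(f_{i+1}-f_{i-1})\,e_i .
\end{equation}
The subspace $L(T_0)=\langle e_1,e_3,\dots,e_{2k-3}\rangle$ is Lagrangian, so $L(T)$ is Lagrangian for every good $T$.

\subsection{Rational tangles modulo 3-moves}

For odd $n$, formula \eqref{transv} on $\langle e_1,\dots,e_{n-1}\rangle$ defines a representation $\rho_n\colon B_n\to\Sp_{n-1}(3)$. Put $C_n=B_n/(\sigma_1^3)$ and $\Delta^4=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$.

\begin{theorem}[Coxeter \cite{Cox}, Assion \cite{As}]\label{Assion}\
\begin{enumerate}
\item The map $\rho_3$ induces an isomorphism $C_3\cong\SL_2(3)$, and $C_5\cong\mathbb Z/3\times\Sp_4(3)$.
\item For $n=5,7$ the map $\rho_n$ is onto, and its kernel is normally generated by $\sigma_1^3$ and $\Delta^4$.
\end{enumerate}
\end{theorem}

See also \cite{Waj} and \cite[\S2.1]{CM}.\footnote{Assion writes the second relator as a different word in $C_5$. Both words generate the unique normal subgroup of order 3 of $C_5$.}

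\begin{proposition}\label{rational}
Rational tangles with at most eight ends and the same Lagrangian are 3-move equivalent. Every Lagrangian occurs.
\end{proposition}

\begin{proof}
We may assume $2\le k\le 4$; put $g=k-1$. Braids act on tangles through the mapping class group of the boundary sphere marked at the ends. The homeomorphisms of the ball that preserve $T_0$ permute its ends transitively. So $B_{2k-1}$, acting on the first $2k-1$ ends, is already transitive on rational tangles.

On 3-move classes $\sigma_1^3$ acts trivially, and we claim that $\Delta^4$ does too when $k\geq3$. It is the square of the Dehn twist about a curve with five ends on one side, hence \emph{at most three on the other}. Seen from the other side it is trivial or equal to $(\sigma_6\sigma_7)^6$, which is trivial modulo cubes by Theorem \ref{Assion}(1). Thus the action on 3-move classes factors through $\Sp(V)$, which is transitive on Lagrangians. It remains to show that the stabilizer $H\subset\Sp(V)$ of the class of $T_0$ contains the stabilizer of $L_0=L(T_0)$.

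The following braids preserve $T_0$.
\begin{itemize}
\item The generator $\sigma_1$.
\item The braids $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$, $1\le i<g$, which exchange two arcs. They act on $L_0$ by transposing $e_{2i-1}$ and $e_{2i+1}$.
\item The full twists $(\sigma_i\sigma_{i+1})^3$, since any three consecutive ends include both ends of an arc. Such a twist acts as $-1$ on $\langle e_i,e_{i+1}\rangle$ and as $1$ on the orthogonal complement.
\end{itemize}
On $L_0$, the twist with $i=2g-1$ changes the sign of the last basis vector $e_{2g-1}$. If $g\ge2$, the twist with $i=2g-2$ does the same and also adds $2e_{2g-1}$ to $e_{2g-3}$. Hence $H$ maps onto $\mathrm{GL}(L_0)$. Conjugating $\sigma_1$, we find in $H$ the transvections along all vectors of $L_0$, and these generate the pointwise stabilizer of $L_0$.
\end{proof}

In particular, a good tangle with 0, 2, or 4 ends is 3-move equivalent to a diagram with at most 0, 0, or 1 crossings, respectively. This suggests the following notion.

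\begin{definition}
A tangle diagram is \emph{reduced} if every disc in it with no ends is empty, every disc with two ends has no crossing, and every disc with four ends has at most one crossing.
\end{definition}

\subsection{Gluing good tangles}

Divide the ends of a tangle into $p$ consecutive \emph{left} ends and $q$ consecutive \emph{right} ends. For $p,q\ge1$, let $V_l$ and $V_r$ be spanned by the gaps between two left ends and between two right ends, respectively. They have dimensions $p-1$ and $q-1$, and $V_l^\perp=V_r$. When $p=q=4$, name the gaps $N,nw,W,sw,S,se,E,ne$ like the points of a compass. The form $\omega$ on $V_r$ then has a radical, spanned by $v=e_{ne}+e_{se}=-(e_{nw}+e_{sw})$.

\begin{definition}
A good tangle $T$ is \emph{exceptional} if $p=q=4$ and $L(T)\cap V_r=\langle v\rangle$. A tangle is \emph{narrow} if, read from left to right, it is a product of crossings, caps, and cups that never has more than $\max(p,q)$ strands.
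\end{definition}

Since $L(T)\cap V_l$ and $L(T)\cap V_r$ have the same dimension when $p=q$, being exceptional is symmetric in left and right.

\begin{lemma}\label{narrow}
A rational tangle $T$ with at most eight ends is exceptional or is 3-move equivalent to a narrow tangle $\beta C\beta'$, where $\beta\in B_p$, $\beta'\in B_q$, and $C$ is crossingless.
\end{lemma}

\begin{proof}
By symmetry assume $q\le p$, so $q\le4$. The case $q=0$ is the definition of a rational tangle, so let $q\geq1$.

The image of $B_p$ in $\Sp(V)$ is the pointwise stabilizer of $V_r$. For odd $p$ this is Theorem \ref{Assion}. For even $p$ that stabilizer is the stabilizer of $z=e_1+e_3+\dots+e_{p-1}$ in $\Sp\langle e_1,\dots,e_p\rangle$. The case $p=2$ is immediate. For $p\ge4$ the stabilizer is a Heisenberg group extended by $\Sp(V')$, where $V'=\langle e_1,\dots,e_{p-2}\rangle$. The image of $B_p$ contains $\Sp(V')$, and therefore the transvections along $w$ and $w+z$ for all $0\ne w\in V'$. Their quotients generate the Heisenberg group.

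Next, Lagrangians $L,L'$ that meet $V_r$ in the same subspace $U$ lie in one $B_p$-orbit. Indeed, $\omega$ maps each of them onto the annihilator of $U$ in $V_r^*$. Choose an isomorphism $L\to L'$ that commutes with these maps and is the identity on $U$. With the identity of $V_r$ it defines an isometry $L+V_r\to L'+V_r$, which extends to $V$ by Witt's theorem.

By Proposition \ref{rational}, it now suffices to realize $U=L(T)\cap V_r$ by a tangle $C\beta'$. Let $C$ have $s$ cups side by side on the right, $q-2s$ through strands, and caps on the remaining left ends. Then $L(C)\cap V_r$ is spanned by the $s$ gaps inside the cups. By the description of the image of $B_q$ and Witt's theorem, this subspace can be moved to any isotropic $s$-dimensional subspace of $V_r$, except to the line $\langle v\rangle$ when $q=4$.
\end{proof}

\begin{lemma}\label{glue}
Glue good tangles $T$ and $T'$ along some consecutive ends, and suppose that the result has at most eight ends. Then the result is good, unless $T$ and $T'$ are glued along four ends and are both exceptional for this division of their ends.
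\end{lemma}

\begin{proof}
Attaching a crossing or a cup to a rational tangle gives a rational tangle. Capping two adjacent ends of a good tangle gives a good tangle: take them as the only right ends in Lemma \ref{narrow}, and observe that $\beta C\beta'$ becomes a braided crossingless diagram after capping.

If, say, $T'$ is not exceptional, replace it by a narrow tangle and trivial components. Attach this to $T$ one crossing, cap, or cup at a time. No stage has more than eight ends, so every stage is good.
\end{proof}

\subsection{Exceptional tangles}\label{exc}

Let $p=q=4$. We have $f\in v^\perp$ exactly when $f(N)=f(S)$. The \emph{left state} and the \emph{right state} of such an $f$ are the column vectors
\[
\bigl(f(W)-f(N),\ f(nw)-f(sw)\bigr),\qquad \bigl(f(E)-f(N),\ f(ne)-f(se)\bigr).
\]
They identify $v^\perp/\langle v\rangle$ with $\F^2\oplus\F^2$, and $\omega$ with the difference of the two determinant forms. Hence, for exceptional $T$, the Lagrangian $L(T)$ consists of all $f\in v^\perp$ whose right state is $\mu(T)$ times their left state, for a unique $\mu(T)\in\SL_2(3)$. We call $\mu(T)$ the \emph{monodromy} of $T$. By Proposition \ref{rational}, each $\mu\in\SL_2(3)$ is the monodromy of a rational exceptional tangle $R_\mu$, unique up to 3-moves. Put
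\[
u=\mat1011,\qquad t=\mat1101 .
\]
Attaching a crossing to the upper or lower pair of ends on one side gives an exceptional tangle, with monodromy multiplied by $u^{\pm1}$. For the middle pair the factor is $t^{\pm1}$. We call a crossing attached in one of these ways an \emph{outer crossing}.

To study small diagrams, shade $N,W,S,E$ black and form the Tait graph. It has a vertex for each black region and an edge for each crossing. Going from a black region $z$ to a black region $z'$ through a crossing, the coloring rule reads
\[
f(\text{white region on the left})-f(\text{white region on the right})=c\,\bigl(f(z')-f(z)\bigr),
\]
where $c=\pm1$ is the \emph{sign} of the edge. Define the \emph{current} $I(z)=\sum c\,(f(z')-f(z))$, summed over the edges at $z$. A function on the vertices extends to a coloring exactly when it is \emph{harmonic}, that is, $I=0$ at all interior vertices. The currents at $N,W,S,E$ then sum to zero, and the second entries of the two states are $I(W)$ and $-I(E)$.

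A triangular region is alternating when its three signs agree. Otherwise it admits a third Reidemeister move, which acts on the Tait graph as a $Y$-$\Delta$ exchange.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \s/\name in {0/P,5/K}{
\begin{scope}[xshift=\s cm]
\draw (0,1.4)--(0,.6)--(-1.3,0)--(0,-.6)--(1.3,0)--(0,.6) (0,-.6)--(0,-1.4);
\foreach \a/\b in {0/1.4,0/.6,0/-.6,0/-1.4,-1.3/0,1.3/0}{\fill (\a,\b) circle (2pt);}
\node[above] at (0,1.4){$N$}; \node[below] at (0,-1.4){$S$};
\node[left] at (-1.3,0){$W$}; \node[right] at (1.3,0){$E$};
\node[above right] at (0,.6){$x$}; \node[below right] at (0,-.6){$y$};
\node at (-1.3,-1.5){$\name$};
\end{scope}}
\draw (5,.6)--(5,-.6);
\end{tikzpicture}
\caption{The Tait graphs $P$ and $K$.}\label{PK}
\end{figure}

We need three families of diagrams; see Figure \ref{PK}. Throughout, $c=\pm1$.
\begin{itemize}
\item $X_c$ is a single crossing of sign $c$ between the two middle strands of four. It multiplies states by $t^c$.
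\item $P_j$, for $j\in\F$, has graph $P$, with one sign $a$ on all edges at $x$ and one sign $a'$ on all edges at $y$, where $j=-(a+a')$. There are two diagrams $P_0$, and one is the other turned over.
\item $K_c$ has graph $K$, with sign $-c$ on $Nx$ and $Sy$ and sign $c$ on the other five edges.
\end{itemize}
For $P_j$, harmonicity says $f(N)+f(W)+f(E)=0=f(S)+f(W)+f(E)$, and the values $f(x),f(y)$ are free. With $f(N)=0$ we get $f(E)=-f(W)$ and $I(W)-I(E)=(a+a')f(W)$. For $K_c$ we get $f(N)=f(S)$, and with this value zero, $f(x)+f(y)=-f(W)-f(E)$. Then $I(W)=-cf(E)$ and $I(E)=-cf(W)$. So the right state is obtained from the left state by the matrices
\begin{equation}\label{mus}
\mu(P_j)=-u^j,\qquad \mu(K_c)=\mat0{-c}c0 .
\end{equation}

\begin{lemma}\label{small}
Let $T$ be a reduced exceptional diagram.
\begin{enumerate}
\item $T$ has at least six crossings. If it has six, it is some $P_j$.
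\item If $T$ has seven crossings, then $\mu(T)\in-\langle u\rangle$, or $T$ is $X_cP_j$ or $P_jX_c$, or $T$ has graph $K$. In the last case, either both triangles of $K$ are alternating and $T=K_c$, or a third Reidemeister move turns $T$ into some $X_cP_j$ or $P_jX_c$.
\item If $\mu(T)\in\langle u\rangle$, then $T$ has at least eight crossings. If it has exactly eight, one of them is outer.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v\in L(T)$, there is a coloring $h$ with value 1 on $ne,se$ and 0 on the other gaps. It has $I(W)=I(E)=0$ and $I(N),I(S)\ne0$.

The eight gaps lie in different regions. Indeed, $v\in L(T)$ and all states occur on each side, so only $N,S$ or $W,E$ could share a region. A coloring that vanishes on a shared region can be replaced by zero on one side of an arc through that region. For $N,S$ apply this to a coloring with nonzero states, and for $W,E$ apply it to $h$. In both cases we get one zero state and one nonzero state, which is impossible.

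As $T$ is reduced, its Tait graph is simple and its interior vertices have degree at least 3. The currents of $h$ show that $N$ and $S$ each have an interior neighbor.

\emph{Suppose first that $T$ has at most eight crossings and no outer crossing.} Then $W$ and $E$ have degree at least 2 and are not adjacent to $N$ or $S$.

If $WE$ is an edge, each side of it contains an interior vertex. One such vertex needs three edges and two need at least five. So the graph is $P$ together with $WE$.

If $WE$ is not an edge, let there be $m\ge2$ interior vertices, $b$ edges among them, and $b'$ edges from them to the boundary. Then $b'\ge 2+2+1+1=6$ and $b+b'\le8$, so $3m\le 2b+b'\le10$. If $m=2$, both interior vertices are adjacent to $W$ and $E$, and planarity leaves only $P$ and $K$. If $m=3$, then $(b,b')$ is $(2,6)$ or $(1,7)$, and $T$ has eight crossings.

We claim that $\mu(T)\notin\langle u\rangle$ when $m=3$. Otherwise $\mu(T)$ fixes the state $(0,1)$. The currents at $N,W,S,E$ of harmonic functions vanishing on the boundary are then exactly the vectors $(r,s,-r,-s)$. So the $3\times3$ matrix of the harmonicity equations for these functions has rank at most 1. If $b=2$, the interior vertices form a path and the rank is at least 2. If $b=1$, some interior vertex has three boundary neighbors and no others. Rank 1 forces its indicator function to be harmonic, and this function has exactly three nonzero boundary currents. Both cases are contradictory.

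Now consider signs. In $P$, with or without $WE$, we have $h(x)\ne0$, so harmonicity of $h$ makes the three signs at $x$ equal. The same holds at $y$. Hence $f(E)=-f(W)$ when $f(N)=0$, and $\mu(T)\in-\langle u\rangle$. In $K$, a move on a non-alternating triangle produces the graph $P$ with an outer crossing on a middle pair. If both triangles are alternating, their five edges have one sign $c$. Then $I(W)=0$ gives $h(y)=-h(x)\neq0$, and harmonicity forces the sign $-c$ on $Nx$ and $Sy$.

\emph{In general}, removing outer crossings keeps $T$ reduced and exceptional. This gives (1) and (2). For (3), the matrices $-u^j$, $-t^cu^j$, $-u^jt^c$, and $\mu(K_c)$ are not in $\langle u\rangle$, and the case of eight crossings is the claim above.
\end{proof}

\section{Counting crossings}

\subsection{Tangles that are not good}

A \emph{four-line diagram} consists of four strands, each two crossing exactly once, with no other crossings. Up to rotation its shadow is that of four lines in general position. A \emph{ring} is a closed strand with eight crossings, none of them a self-crossing. The \emph{length} of a path that avoids the crossings is the number of times it meets the shadow. A path from gap $i$ to gap $j$ has length congruent to $d(i,j)$ modulo 2.

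\begin{lemma}\label{fill}
Suppose that, in a shadow with eight ends, every path from gap $i$ to gap $j$ has length at least $d(i,j)$. Then the shadow has at least six crossings. If it has six, it is a four-line diagram, apart from crossingless circles.
\end{lemma}

\begin{proof}
A four-line diagram satisfies the hypothesis, so it is enough to identify the shadows that satisfy it with the fewest crossings. In such a shadow, a disc with $2j\le6$ ends has at most $\binom j2$ crossings. Otherwise, replace its contents by $j$ pairwise crossing segments. This preserves the hypothesis, since a path through the new disc can be rerouted along its boundary without getting longer.

Take a strand whose ends are $d\le 4$ steps apart, and let it pass through crossings $r$ times. A parallel path on a suitable side has length $r$ and joins gaps at distance $d+1$ if $d\le3$, or at distance 3 if $d=4$. So $r\geq3$ when $d=4$. We claim that $r\ge4$ when $d\le3$.

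If not, parity gives $(d,r)=(1,2)$ or $(2,3)$. The strand is embedded: a loop in it would be crossed an even number of times and at most once, so it would lie in a disc with two ends and a crossing. The parallel path therefore cuts off a disc with $2r$ ends that contains the $r$ crossings of the strand. This is impossible for $r=2$. For $r=3$ the disc has no other crossing. Three edges leave the strand toward the single end that it cuts off, so two of them join to form a bigon, which is again impossible.

The four strands thus pass through crossings at least 12 times, and there are at least six crossings. If there are six, every strand has $d=4$, so each two strands cross, and this accounts for all crossings.
\end{proof}

\begin{definition}
A diagram $T$ with at most eight ends and no crossingless circle is \emph{critical} if it is not good, but a disc in $T$ with at most eight ends is good whenever it has fewer crossings than $T$, or as many crossings and fewer ends.
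\end{definition}

A critical diagram has no crossingless arc, since the two sides of the arc would be good. It also has exactly eight ends. Otherwise, cut out a crossing next to an end, or on the outer region if there are no ends. What remains has at most eight ends and is good, and Lemma \ref{glue} lets us put the crossing back.

\begin{proposition}\label{fourteen}
A reduced critical diagram $T$ is a product of two exceptional diagrams, or has at least 14 crossings. In the second case, if it has exactly 14, it consists of a ring around a four-line diagram.
\end{proposition}

\begin{proof}
Call an embedded arc from gap $i$ to gap $j\neq i$ a \emph{shortcut} if it has length at most $d(i,j)$ and has crossings on both sides. The two sides of a shortcut have at most eight ends and are good. By Lemma \ref{glue} they are both exceptional. So assume that there is no shortcut.

The gaps then lie in eight different regions, which we call \emph{outer}; the other regions are \emph{inner}. Two outer regions can share only an edge leading to an end, since an arc across any other common edge would be a shortcut. No crossing has two opposite corners in outer regions. If both corners were in one region, $T$ would not be reduced. If they were in different regions, one of the two arcs of length 2 passing beside the crossing would be a shortcut, as $T$ has more than one crossing.

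It follows that the edges between outer and inner regions form a simple closed curve $Z$. It goes straight through eight distinct crossings, one next to each end, and turns at some further $r\geq0$ crossings.

Consider a shortest path through inner regions, from a region adjacent to outer region $i$ to a region adjacent to outer region $j\ne i$. Let $\ell$ be its length. It extends to an embedded arc of length $\ell+2$ from gap $i$ to gap $j$. The first edge met by this arc joins two crossings, which lie on opposite sides of the arc. Hence $\ell+2>d(i,j)$, and by parity $\ell\ge d(i,j)$.

Smooth the $r$ crossings at which $Z$ turns, so that $Z$ becomes a ring. Each smoothing merges inner regions adjacent to one and the same outer region. By the previous paragraph and the triangle inequality, the shadow inside $Z$ satisfies the hypothesis of Lemma \ref{fill}. So $T$ has at least $8+r+6$ crossings. If it has 14, then $r=0$ and the inside of $Z$ is a four-line diagram.
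\end{proof}

\begin{corollary}\label{eleven}
Every tangle diagram with at most eight ends and at most 11 crossings is good.
\end{corollary}

\begin{proof}
Among diagrams that are not good, take one with the fewest crossings, then the fewest ends, and with no crossingless circle. It is critical. Its discs with at most four ends are therefore good, so by minimality it is reduced. Proposition \ref{fourteen} and Lemma \ref{small}(1) show that it has at least 12 crossings.
\end{proof}

In particular $P_j$ and $K_c$ are good, hence exceptional. A coloring of $P_j$ that vanishes on the gaps is zero, so $P_j\sim R_{-u^j}$ with no trivial components.

\subsection{Cycles of three tangles}

Tangles with four left and four right ends can be multiplied and closed up like 4-braids. Let $\Theta$ be the closure of $R_1R_1R_1$, where $1$ is the identity matrix.

\begin{proposition}\label{cycle}
Let $T_1,T_2,T_3$ be good tangles with four left and four right ends. If all three are exceptional and $\mu(T_3)\mu(T_2)\mu(T_1)=1$, the closure of $T_1T_2T_3$ is 3-move equivalent to $\Theta\sqcup O^m$ for some $m$. In every other case it is good.
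\end{proposition}

\begin{proof}
If some factor is not exceptional, apply Lemma \ref{glue} twice. Otherwise, set the trivial components aside and assume $T_i=R_{\mu_i}$. Insert a braid and its inverse at each of the three junctions. Since $u$ and $t$ generate $\SL_2(3)$, this shows that the 3-move class of the closure depends only on the conjugacy class of $\mu=\mu_3\mu_2\mu_1$. This settles the case $\mu=1$.

The six conjugacy classes other than $\{1\}$ are represented by the negatives of $1$, $u$, $u^{-1}$, $tu$, $t^{-1}u$, and $tu^{-1}$. By \eqref{mus}, each is realized by the closure of some $P_jP_0P_0$ or $P_jP_0P_0X_c$. Draw a circle running between the two middle strands and passing above the crossing $X_c$, if there is one. It meets each factor in two points, and has at most ten crossings on each side. Both sides are good by Corollary \ref{eleven}, so the closure is good by Lemma \ref{glue}.
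\end{proof}

\begin{corollary}\label{ring}
If a link diagram on the sphere has a ring with a good tangle on each side, then it is good or 3-move equivalent to $\Theta\sqcup O^m$ for some $m$.
\end{corollary}

\begin{proof}
The ring lies on a sphere in $S^3$ that separates the two tangles and meets the rest of the link in eight points. After a homeomorphism, which changes the two tangles by braids, the ring encircles $j\le4$ consecutive strands in the standard way. With these strands it forms a tangle with $2j$ ends and $2j$ crossings, which is good by Corollary \ref{eleven}. Apply Lemma \ref{glue} twice if $j\le3$, and Proposition \ref{cycle} if $j=4$.
\end{proof}

\subsection{Minimal counterexamples}\label{minimal}

In this subsection $D$ is a link diagram on the sphere that is not good, has no crossingless circle, and has the fewest crossings in its 3-move class. We assume that it has $n\le20$ crossings. By Corollary \ref{eleven}, $n\geq12$.

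A simple closed curve meeting $D$ in at most four points has a side with at most ten crossings, and this side is good. By minimality it has at most one crossing, and none if the curve meets $D$ in at most two points. Consequently $D$ is connected, its regions are polygons with at least three sides, and two regions share at most one edge. Also, a disc is reduced whenever its complement has at least two crossings.

\begin{lemma}\label{six}
There are three regions of $D$ whose boundaries form a connected graph with at most six crossings. Any such graph lies in a disc with exactly six crossings and at most eight ends.
\end{lemma}

\begin{proof}
Suppose that there are no such regions. Call two triangles with a common edge a \emph{diamond}. A diamond has four crossings, shares no crossing with another triangle, and shares no edge with a quadrilateral. A quadrilateral shares an edge with at most one triangle. Let there be $\delta$ diamonds and $p_k$ regions with $k$ sides. Counting the edges between triangles and other regions gives
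\[
3p_3-2\delta\le p_4+\sum_{k\ge5}kp_k .
\]
Euler's formula gives $p_3=8+\sum_{k\ge5}(k-4)p_k$ and $\sum_k p_k=n+2\le22$, so $p_4\le14-\sum_{k\ge5}(k-3)p_k$. Substituting, we get $2\delta\ge10+3\sum_{k\geq5}(k-5)p_k\geq 10$. So five diamonds contain all the crossings, and $p_3=10$. Then $\sum_{k\ge5}(k-4)p_k=2$, and the regions with at least five sides have at most ten sides in total. But all 20 outer sides of the diamonds lie on such regions, a contradiction.

The graph formed by three regions has cycle rank at least 3. Add neighboring crossings until it has six. It then has at least eight edges, so at most $24-16=8$ edges join these six crossings to the others. The other crossings span a connected graph. If they did not, they would span two components with four outgoing edges each; these would be single crossings, giving $n=8$. Hence a simple closed curve meeting at most eight edges separates the six crossings from the rest.
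\end{proof}

\begin{proposition}\label{dichotomy}
Let $Y$ be a disc in $D$ with six crossings and at most eight ends. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is the closure of a product of three reduced exceptional diagrams whose monodromies have product $1$.
\item[(b)] $n=20$, and $D$ has a ring with the six crossings of $Y$ on one side and a four-line diagram on the other.
\end{enumerate}
\end{proposition}

\begin{proof}
The disc $Y$ is good, so its complement is not. The complement is reduced, has at most 14 crossings, and contains a critical disc $T$. Apply Proposition \ref{fourteen}. If $T$ is a product of two exceptional diagrams, it has at least 12 crossings. Its complement then has at most eight and is good, so Proposition \ref{cycle} gives (a). Otherwise $T$ has 14 crossings and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
A counterexample gives a diagram $D$ as above with $n\le19$, so (a) holds. By Lemma \ref{small}(1), two factors have six crossings and the third has at most seven. The first two have monodromy in $-\langle u\rangle$, so the third has monodromy in $\langle u\rangle$. This contradicts Lemma \ref{small}(3).
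\end{proof}

\section{The counterexamples with 20 crossings}

\subsection{Six closed 5-braids}

The following result was proved by a hand calculation in the third Burnside group of the link.

\begin{theorem}[{D{\c a}bkowski and Przytycki \cite[Theorem 6]{DP}}]\label{DP}
The closure of $\Delta^4\in B_5$ is not 3-move equivalent to a trivial link.
\end{theorem}

\begin{lemma}\label{five}
The closure $\hat\beta$ of $\beta\in B_5$ has $\col(\hat\beta)\le6$, with equality exactly when $\rho_5(\beta)=1$. If $\rho_5(\beta)=1$, then $\hat\beta$ is good exactly when the exponent sum of $\beta$ is divisible by 3.
\end{lemma}

\begin{proof}
A coloring is determined by its values $f_0,\dots,f_5$ on a cross-section of the braid. Subtracting checkerboard colorings makes $f_0=f_5=0$, and then $(f_1,\dots,f_4)$ can be any fixed vector of $\rho_5(\beta)$. By Theorem \ref{Assion}, the kernel of $C_5\to\Sp_4(3)$ is $\{1,\Delta^4,\Delta^{-4}\}$. These elements have exponent sums $0,1,-1$ modulo 3. Now apply Theorem \ref{DP} and its mirror image.
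\end{proof}

Writing $i$ for $\sigma_i$ and $\bar\imath$ for $\sigma_i^{-1}$, the braids of \cite[Equations 3.1--3.6]{BBG} are the following three and their mirror images:
\begin{align}
\beta_1&=\bar1\,2\,\bar1\,3\,2\,\bar4\,3\,2\,\bar1\,2\ \cdot\ \bar4\,3\,2\,\bar1\,2\,\bar4\,3\,2\,\bar4\,3,\label{b1}\\
\beta_2&=1\,2\,\bar3\,2\,1\,4\,3\,\bar2\,1\,3\ \cdot\ \bar4\,3\,2\,1\,3\,\bar4\,3\,\bar2\,3\,4,\label{b2}\\
\beta_3&=\bar1\,2\,3\,2\,\bar4\,\bar3\,2\,\bar1\,2\,\bar3\ \cdot\ 2\,4\,\bar3\,2\,\bar1\,2\,4\,\bar3\,2\,\bar4.\label{b3}
\end{align}
Move the first seven letters of $\beta_1$ to the end, and use commutations and $323=232$ once. The result is $(2\,\bar1\,2\,\bar4\,3)^4$, so $\hat\beta_1$ is the Chen link.

Apply the substitutions \eqref{transv} from left to right, with $f_0=f_5=0$. The first ten letters of $\beta_1,\beta_2,\beta_3$ multiply the column $(f_1,\dots,f_4)$ by
\[
\begin{pmatrix}2&1&1&0\\2&0&1&2\\1&2&1&2\\1&1&0&2\end{pmatrix},\qquad
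\begin{pmatrix}2&1&0&1\\1&1&0&2\\0&0&1&2\\1&0&1&2\end{pmatrix},\qquad
\begin{pmatrix}1&2&1&2\\1&2&2&2\\2&2&0&0\\1&1&0&2\end{pmatrix},
\]
and in each case the last ten letters restore the identity. The exponent sums are $4$, $10$, and $2$. By Lemma \ref{five}, the three closures and their mirror images have $\col=6$ and are not good. By part (1) of the theorem, they have crossing number 20.

The braids are pure. Numbering the strands at the start of each word, the linking numbers are as follows.
\[
\begin{array}{c|rrrrrrrrrr}
&12&13&14&15&23&24&25&34&35&45\\\hline
\beta_1&-1&1&1&-1&-1&1&1&1&-1&1\\
\beta_2&0&1&0&1&1&0&-1&1&1&1\\
\beta_3&0&1&0&-1&0&1&-1&1&0&0
\end{array}
\]
No component is split. The rows have 10, 7, and 5 nonzero entries, so the three links differ from each other, even up to mirror image. The product of the linking numbers around an odd cycle of components is independent of orientations and changes sign in the mirror image. The sum of these products over all triangles is $2$ for $\beta_1$ and $1$ for $\beta_2$. For $\beta_3$ the nonzero entries form a single 5-cycle, with product $1$. So the six links are pairwise non-isotopic.

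\begin{proof}[Proof of Theorem \ref{Main}(2)]
Take a 20-crossing diagram that is not good, and delete its crossingless circles. By part (1), it is a diagram $D$ as in Section \ref{minimal}. Lemma \ref{six} and Proposition \ref{dichotomy} apply. We get $D\sim\Theta\sqcup O^m$, from Proposition \ref{cycle} in case (a) and from Corollaries \ref{eleven} and \ref{ring} in case (b).

We have $\col(\Theta)\geq6$, because we may freely choose the value on $N$, one common state, and one white value at each of the three junctions. So $m=0$ for each of the six links above. Hence they are all 3-move equivalent to $\Theta$, and $\Theta$ is 3-move equivalent to the Chen link.
\end{proof}

\subsection{There are no others}

\begin{proof}[Proof of Theorem \ref{Main}(3)]
It remains to show that a diagram $D$ as in Section \ref{minimal} represents one of at most six links. It has 22 regions, and a third Reidemeister move changes the color of one of them. So we may assume:
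\begin{equation}\label{alt}
\text{if $D$ has 11 regions of each color, then all its triangles are alternating.}
\end{equation}

\emph{Step 1: alternative \textup{(a)} of Proposition \ref{dichotomy} holds.} Suppose not, so that (b) holds for every $Y$. The ring is determined by $Y$, as the strand crossed by any edge that leaves the six crossings. Applying (b) again to the four-line diagram on the other side, we see that both sides of the ring are four-line diagrams. In particular, any three regions as in Lemma \ref{six} are the inner regions of a four-line diagram: a quadrilateral with triangles on two adjacent sides.

Along one side of the ring, number the regions $0,\dots,7$ so that they have $3,4,4,3,5,3,4,4$ sides. The other side has the same pattern, rotated, with triangles at positions $j$ and $j\pm3$. Each of the triangles $0,3,5$ is adjacent to a quadrilateral, so it cannot face a triangle across the ring. Each of the quadrilaterals $2,6$ has a triangle on its side opposite the ring, so it cannot face a triangle either. Thus $\{j,j\pm3\}\subset\{1,4,7\}$ modulo 8, and $j=4$.

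The shadow of $D$ is therefore that of five great circles, which is the shadow of the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^5$. It has 11 regions of each color, so its ten triangles are alternating. This forces all five letters $\sigma_1$ to have one exponent and all five letters $\sigma_2$ the opposite one, and likewise for $\sigma_4$ and $\sigma_3$. The exponent sum is zero. But $\col(D)\geq6$ by part (2), so $D$ is good by Lemma \ref{five}, a contradiction.

\emph{Step 2: the factors.} The three factors have $6,6,8$ or $6,7,7$ crossings. In the first case the largest has monodromy in $\langle u\rangle$, so it has an outer crossing by Lemma \ref{small}(3). Passing this crossing to the neighboring factor gives the second case. A 7-crossing factor cannot have monodromy $-u^j$, since replacing it by $P_j$ and trivial components would save a crossing.

By Lemma \ref{small}(2), $D$ is the closure of a word made of three factors with graph $P$ or $K$ and some letters $X_c$. The number of $K$'s plus the number of $X$'s is two. No two $X$'s are adjacent, as $D$ has no bigon.

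Suppose that there is no $X$. Then $D$ has 11 black regions, so by \eqref{alt} the word is $K_cK_{c'}P_j$. By \eqref{mus} the product of the monodromies is $cc'u^j$, so $j=0$ and $c=c'$. The two edges $Nx$ and $Sy$ of $P_0$ have opposite signs. Hence one of the regions $N$, $S$ is a non-alternating triangle, contrary to \eqref{alt}.

So there is an $X$. By Lemma \ref{small}(2), after a third Reidemeister move if necessary, a factor with graph $K$ is some $K_c$.

\emph{Step 3: the signs.} With two $X$'s the word is $P_iX_cP_jX_{c'}P_k$, and the monodromy condition is
\[
t^{c'}u^jt^c=\begin{pmatrix}1+c'j&c+c'+cc'j\\ j&1+cj\end{pmatrix}=-u^{-i-k}.
\]
This gives $c'=j=c$ and $i+k=c$, so $(i,k)$ is $(-c,-c)$, $(0,c)$, or $(c,0)$.

With one $X$, that letter cannot be adjacent to $K_c$, because $t^{c'}\mu(K_c)$ and $\mu(K_c)t^{c'}$ are not lower triangular. So the word is $K_cP_iX_{c'}P_k$, and the condition is
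\[
u^kt^{c'}u^i=\begin{pmatrix}1+c'i&c'\\ i+k+c'ik&1+c'k\end{pmatrix}=\begin{pmatrix}0&c\\-c&0\end{pmatrix}.
\]
This gives $c'=c$ and $i=k=-c$.

Turning a diagram over reflects its Tait graph and keeps the signs. One such rotation exchanges the two forms of $P_0$, and another reverses the word. Hence $D$ is isotopic to the closure of one of
\[
P_{-c}X_cP_cX_cP_{-c},\qquad P_0X_cP_cX_cP_c,\qquad K_cP_{-c}X_cP_{-c},\qquad c=\pm1 .
\]
These are at most six links, so they are the six found above.
\end{proof}

\section{Future directions}

It is conjectured in \cite{BBG} that Theorem \ref{Main} has an analogue in the cubic skein module of $S^3$. The counts in Lemmas \ref{fill} and \ref{six} and in Proposition \ref{fourteen} concern shadows only, so they may be useful there. One would need deformations of Proposition \ref{rational} and of the monodromy of an exceptional tangle, which we do not have. It would also be interesting to find the smallest link that is 3-move equivalent neither to a trivial link nor to the Chen link with trivial components.

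\end{document}
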